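\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newcommand{\Y}{{\rm Y}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\se}{\mathfrak{s}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ze}{\zeta}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\bj}{\bar{\jmath}}
\newcommand{\bk}{\bar{k}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf A short proof of the odd reflection rule\\ for the Yangian $\Y(\gl_{m|n})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
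\maketitle

\begin{abstract}
Molev's odd reflection rule describes how the highest weight of an irreducible
$\Y(\gl_{m|n})$-module changes when two adjacent terms of the parity sequence are
swapped. We derive the rule directly from the defining relations. Up to a common
factor, the two new components of the weight are monic polynomials of known degree
and known ratio, and this determines them. The proof needs no formula for the new
highest vector, and it does not use the quantum Berezinian, the Gauss decomposition
or tensor products of evaluation modules.
\end{abstract}

\section{Introduction}

The {\em Yangian} $\Y(\gl_{m|n})$ of Nazarov~\cite{n} has a highest weight theory for
each {\em parity sequence}, that is, for each ordering of $m$ zeros and $n$ ones.
Its finite-dimensional irreducible representations were classified by
Zhang~\cite{z1,z2} in terms of the standard sequence $0\dots0\,1\dots1$.
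Molev~\cite[Thm~4.4 and Cor.~4.6]{m} found the rule which transforms the highest
weight when adjacent terms $0$ and $1$ are interchanged. These {\em odd reflections}
extend Zhang's criterion to all parity sequences. They also enter the classification
of representations of the orthosymplectic Yangians; see \cite{mr} and \cite{hl}.

We know of two proofs of the rule, and both reduce it to finding the lowest weight
of an irreducible $\Y(\gl_{1|1})$-module. In \cite{m} the lowest vector is written as
a product of lowering operators applied to the highest vector. The operators are
evaluated at the roots of a polynomial, taken in a suitable order, and the product is
shown to be nonzero by calculating the action of the raising operators on it. One
component of its weight comes out of this calculation, while the other is found from
the centrality of the quantum Berezinian. The proof of Lu~\cite{l} works with the
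Drinfeld generators. It starts from the structure theorem of \cite{z1}, by which the
module is a tensor product of two-dimensional evaluation modules, up to a
one-dimensional factor. There the lowest vector is supplied by the structure theorem.

The purpose of this note is to show that the weight can be found without identifying
the vector. After removal of a common factor, the highest weight is a pair of coprime
monic polynomials $\vp(u),\psi(u)$ of the same degree $k$. The lowest weight
$\mu(u),\nu(u)$ is then also a pair of monic polynomials of degree $k$. The two diagonal
generating series satisfy the same exchange relation with the lowering series, and
this gives
\begin{equation}\label{ratio}
\psi(u)\,\mu(u+\ve)=\vp(u)\,\nu(u+\ve),
\end{equation}
where $\ve=\pm1$ depends on the parity sequence. By coprimality,
$\mu(u)=\vp(u-\ve)$ and $\nu(u)=\psi(u-\ve)$, which is the rule.

This argument is carried out in Proposition~\ref{prop:rankone}. It gives the rule for
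any highest weight whose two relevant components have a rational ratio
(Theorem~\ref{thm:odd}), and in particular for the Yangians of level $p$
(Corollary~\ref{cor:level}, which is \cite[Thm~4.4]{m}). The nonvanishing of Molev's
vector becomes a consequence; see Remark~\ref{rem:vector}.

Several ingredients come from earlier work. The exchange relations are those of the
algebraic Bethe ansatz for $\gl_{1|1}$; cf.~\cite{lm}. The use of singular vectors in
Step~1 of the proof follows the approach of Tarasov~\cite{t}; cf.~\cite[Sec.~3.3]{mb},
\cite{z1} and \cite[Lemma~4.1]{l}. The degree count in Step~2 is taken from the proof of
\cite[Prop.~4.1]{m}. Relation \eqref{ratio} also follows from the Berezinian identities
used in \cite{m} and \cite[Sec.~3.3]{l}. The reduction to rank one is standard;
see \cite{m}, and also \cite[Prop.~3.3]{hl}, where it is traced to Chari and Pressley.
Our contribution is the direct derivation of \eqref{ratio} and the observation that,
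together with coprimality, it replaces both the nonvanishing calculation and the
structure theorem. All the steps are proved below.

\section{The Yangian and its relations}

Let $\se=\se_1\dots\se_{m+n}$ be a parity sequence and write $\bi=\se_i$. The Yangian
$\Y(\gl^{\se}_{m|n})$ is the superalgebra over $\CC$ generated by the coefficients of
the series
\[
t_{ij}(u)=\de_{ij}+t_{ij}^{(1)}u^{-1}+t_{ij}^{(2)}u^{-2}+\cdots,
\qquad 1\leqslant i,j\leqslant m+n,
\]
where $t_{ij}^{(r)}$ has parity $\bi+\bj$, subject to the relations
\begin{equation}\label{defrel}
(u-v)\,\big[t_{ij}(u),t_{kl}(v)\big]
=\big(t_{kj}(u)\,t_{il}(v)-t_{kj}(v)\,t_{il}(u)\big)(-1)^{\bi\bj+\bi\bk+\bj\bk}.
\end{equation}
The square brackets denote the super-commutator. If $\se'$ is obtained from $\se$ by the
transposition $\si=(i,i+1)$, then the {\em re-labelling}
\begin{equation}\label{relab}
\Y(\gl^{\se'}_{m|n})\to\Y(\gl^{\se}_{m|n}),\qquad t_{ab}(u)\mapsto t_{\si(a)\si(b)}(u),
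\end{equation}
is an isomorphism. We use it to identify the two algebras.

We need two familiar consequences of \eqref{defrel}. First, if $t_{ij}^{(r)}$ is given
degree $r$, then the generators super-commute modulo terms of lower degree. Hence the
Yangian is spanned by the {\em ordered monomials}, in which the factors $t_{ij}^{(r)}$ with
$i>j$ come first, those with $i=j$ next, and those with $i<j$ last. Second, the constant
term in $u$ of \eqref{defrel} gives
\begin{equation}\label{grad}
\big[H,t_{ij}(v)\big]=(i-j)\,t_{ij}(v),\qquad\text{where}\quad
H=\sum_{a=1}^{m+n}(-1)^{\bar a}\,a\,t_{aa}^{(1)}.
\end{equation}

In all our series the powers of each variable are bounded above. We may therefore cancel
nonzero polynomial factors and make substitutions $u=v+c$ with $c\in\CC$. Moreover, for
such a series $F(u,v)$,
\begin{equation}\label{poly}
\text{if $(u-v+c)\,F(u,v)$ has no negative powers of $u$, then neither has $F(u,v)$.}
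\end{equation}
Indeed, $(u-v+c)^{-1}$ expands as a series in $v^{-1}$ whose coefficients are polynomials
in $u$.

\section{Highest weight representations}

Call a vector of a $\Y(\gl^{\se}_{m|n})$-module {\em singular} if it is annihilated by all
$t_{ij}(u)$ with $i<j$. A nonzero singular vector $\xi$ is a {\em highest vector} of weight
$\la(u)=(\la_1(u),\dots,\la_{m+n}(u))$ if $t_{ii}(u)\,\xi=\la_i(u)\,\xi$ for all $i$, where
$\la_i(u)\in1+u^{-1}\CC[[u^{-1}]]$. As in \cite[Sec.~3]{m}, we write $L(\la(u))$ for the
irreducible module with a highest vector of weight $\la(u)$. It is the unique irreducible
quotient of the Verma module, and so it is determined by $\la(u)$ and $\se$.

We disregard the $\mathbb{Z}_2$-grading on modules. Nothing is lost: once $\xi$ is given a
parity, every submodule of a highest weight module is graded, being a sum of joint
eigenspaces of the $t_{aa}^{(1)}$. Isomorphisms are allowed to reverse the parity.

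The following lemma is well known; cf.~\cite[Sec.~3.2]{mb}.

\begin{lem}\label{lem:sing}
The module $L=L(\la(u))$ has a decomposition $L=L_0\oplus L_1\oplus\cdots$ such that
$L_0=\CC\xi$ and $t_{ij}^{(r)}L_N\subset L_{N+i-j}$, where $L_N=0$ for $N<0$.
Every singular vector of $L$ is a multiple of $\xi$.
\end{lem}

\begin{proof}
Applying the ordered monomials to $\xi$, we see that $L$ is spanned by products of the
$t_{ij}^{(r)}$ with $i>j$ applied to $\xi$. By \eqref{grad}, the eigenspaces of $H$ give
the decomposition. The components of a singular vector are singular. If $\eta\in L_N$ is
singular and $N>0$, then the ordered monomials send $\eta$ into
$L_N\oplus L_{N+1}\oplus\cdots$. So $\eta$ generates a proper submodule, and $\eta=0$.
\end{proof}

\section{Odd reflections}

We begin with $m=n=1$. Set $\ve=1$ for $\se=01$ and $\ve=-1$ for $\se=10$. Suppose that
the ratio $\la_1(u)/\la_2(u)$ is a rational function in $u$. Then
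\[
\la_1(u)=\ga(u)\,\vp(u)\qquad\text{and}\qquad\la_2(u)=\ga(u)\,\psi(u),
\]
where $\vp(u)$ and $\psi(u)$ are coprime monic polynomials of the same degree $k$, and
$\ga(u)$ is a series in $u^{-1}$ with leading term $u^{-k}$. Denote by $A(u)$, $B(u)$, $C(u)$
and $D(u)$ the series $t_{11}(u)$, $t_{12}(u)$, $t_{21}(u)$ and $t_{22}(u)$, respectively,
divided by $\ga(u)$. Thus $A(u)$ and $D(u)$ have leading term $u^k$, while $C(u)$ involves
only powers of $u$ below $u^k$.

These series still satisfy \eqref{defrel}, where the sign equals $\ve$ if at least two of
the first three indices are $1$, and $-\ve$ otherwise. In particular, for both $X=A$ and
$X=D$ we have $[X(u),X(v)]=0$ and
\begin{align}
(u-v)\,X(u)\,C(v)&=(u-v-\ve)\,C(v)\,X(u)+\ve\,C(u)\,X(v),\label{xc}\\[0.3em]
(u-v+\ve)\,C(u)\,C(v)&=-(u-v-\ve)\,C(v)\,C(u),\label{cc}\\[0.3em]
(u-v)\,\big[B(u),C(v)\big]&=\ve\,\big(D(v)A(u)-D(u)A(v)\big),\label{bc}\\[0.3em]
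(u-v)\,\big[D(u),A(v)\big]&=\ve\,\big(B(v)\,C(u)-B(u)\,C(v)\big).\label{da}
\end{align}
For $X=D$, relation \eqref{xc} is the relation for $[t_{21}(u),t_{22}(v)]$ with $u$ and $v$
interchanged.

\begin{prop}\label{prop:rankone}
The module $L=L(\la_1(u),\la_2(u))$ contains a nonzero vector $\ze$ such that
\[
C(u)\,\ze=0,\qquad A(u)\,\ze=\vp(u-\ve)\,\ze,\qquad D(u)\,\ze=\psi(u-\ve)\,\ze.
\]
\end{prop}

\begin{proof}
In the decomposition of Lemma~\ref{lem:sing}, each $L_N$ is stable under $A(u)$ and $D(u)$,
and $L_{N+1}$ is spanned by the coefficients of the series $C(v)\,\eta$ with $\eta\in L_N$.

\medskip\noindent
{\em Step 1. The series $A(u)$, $C(u)$ and $D(u)$ act on $L$ as polynomials in $u$.}
By \eqref{bc},
\begin{equation}\label{bezout}
B(u)\,C(v)\,\xi=\ve\,\frac{\psi(v)\,\vp(u)-\psi(u)\,\vp(v)}{u-v}\,\xi,
\end{equation}
and the fraction is a polynomial. So the coefficients of the negative powers of $v$ in
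$C(v)\,\xi$ are singular vectors in $L_1$, and they vanish by Lemma~\ref{lem:sing}. This
proves the claim on $L_0$. If it holds on $L_N$, apply \eqref{xc} and \eqref{cc} to a vector
of $L_N$. The right hand sides have no negative powers of $u$, so the claim holds on
$L_{N+1}$ by \eqref{poly}.

\medskip\noindent
{\em Step 2. There is a last nonzero space $L_N$, and it is one-dimensional.}
Repeated use of \eqref{cc} gives
\begin{multline}\label{iter}
\prod_{r=1}^{k}(u-v_r+\ve)\;C(u)\,C(v_1)\dots C(v_k)\,\xi\\[-0.5em]
=(-1)^k\prod_{r=1}^{k}(u-v_r-\ve)\;C(v_1)\dots C(v_k)\,C(u)\,\xi.
\end{multline}
Hence the polynomial $C(u)\,C(v_1)\dots C(v_k)\,\xi$ is divisible by the $k$ factors
$u-v_r-\ve$. Its degree in $u$ is less than $k$, so it is zero and $L_{k+1}=0$.

Let $N$ be maximal with $L_N\ne0$. This space is annihilated by $C(u)$, and it is
finite-dimensional by Step~1. By \eqref{da}, the coefficients of $A(u)$ and $D(u)$ act on
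it as commuting operators. Let $\ze\in L_N$ be a common eigenvector,
\[
A(u)\,\ze=\mu(u)\,\ze,\qquad D(u)\,\ze=\nu(u)\,\ze.
\]
By Step~1, $\mu(u)$ and $\nu(u)$ are monic polynomials of degree $k$. After the
re-labelling $1\leftrightarrow2$, all vectors of $L_N$ are singular and $\ze$ is a highest
vector. Thus $L_N=\CC\ze$ by Lemma~\ref{lem:sing}.

\medskip\noindent
{\em Step 3. The eigenvalues.}
If $k=0$, there is nothing more to prove. If $k>0$, then $\vp(u)\ne\psi(u)$, so that
\eqref{bezout} is nonzero and $N\geqslant1$. Putting $u=v+\ve$ in \eqref{cc} and \eqref{xc},
we get
\begin{equation}\label{shift}
C(u+\ve)\,C(u)=0\qquad\text{and}\qquad X(u+\ve)\,C(u)=C(u+\ve)\,X(u).
\end{equation}
Multiply \eqref{xc} by $C(u+\ve)$ from the left. The last term disappears by \eqref{shift}.
Moving $C(u+\ve)$ past $C(v)$ by \eqref{cc} and cancelling $u-v$, we obtain
\begin{equation}\label{key}
(u-v+2\ve)\,C(u+\ve)\,X(u)\,C(v)=-(u-v-\ve)\,C(v)\,C(u+\ve)\,X(u).
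\end{equation}
Now consider the series
\[
C(u+\ve)\big(\psi(u)A(u)-\vp(u)D(u)\big)
=\big(\psi(u)A(u+\ve)-\vp(u)D(u+\ve)\big)\,C(u),
\]
whose two forms agree by \eqref{shift}. The first form annihilates $\xi$, and by
\eqref{key} its kernel is stable under the coefficients of $C(v)$. So the series is zero on
$L$. Choose $\eta\in L_{N-1}$ with $C(u)\,\eta\ne0$. By Step~2, $C(u)\,\eta=g(u)\,\ze$ for a
nonzero polynomial $g(u)$. Applying the second form to $\eta$ and cancelling $g(u)$, we get
\[
\psi(u)\,\mu(u+\ve)=\vp(u)\,\nu(u+\ve).
\]
Since $\vp(u)$ and $\psi(u)$ are coprime, $\vp(u)$ divides $\mu(u+\ve)$. Both are monic of
degree $k$, so $\mu(u+\ve)=\vp(u)$, and then $\nu(u+\ve)=\psi(u)$.
\end{proof}

\begin{remark}\label{rem:vector}
Although it is not needed below, the vector $\ze$ is now easy to identify. Let $k>0$.
The coefficient of $u^k$ in \eqref{xc} shows that the subleading coefficient of $\mu(u)$ is
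that of $\vp(u)$ minus $N\ve$. Hence $N=k$, and $C(v_1)\dots C(v_k)\,\xi$ is a nonzero
polynomial multiple of $\ze$. As in \eqref{iter}, it is divisible by all $v_r-v_s-\ve$ with
$r<s$. Its degree in each variable is less than $k$, so that
\[
C(v_1)\dots C(v_k)\,\xi=c\prod_{r<s}(v_r-v_s-\ve)\,\ze,\qquad c\in\CC,\quad c\ne0.
\]
Taking $\ve=1$ and the roots of $\vp(u)$ for the $v_r$, we get the vector of
\cite[Prop.~4.1 and Cor.~4.3]{m}. It is nonzero exactly when the anti-string condition of
that paper holds.
\qed
\end{remark}

Now let $m$, $n$ and $\se$ be arbitrary. Fix $i$ with $\se_i\ne\se_{i+1}$, let $\se'$ be the
sequence with these two terms interchanged, and set $\ve=(-1)^{\se_i}$.

\begin{thm}\label{thm:odd}
Suppose that $\la_i(u)=\ga(u)\,\vp(u)$ and $\la_{i+1}(u)=\ga(u)\,\psi(u)$, where $\vp(u)$ and
$\psi(u)$ are coprime monic polynomials of the same degree and $\ga(u)$ is a series in
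$u^{-1}$. Then the module $L(\la(u))$ associated with $\se$ is isomorphic to the module
$L(\la'(u))$ associated with $\se'$, where
\[
\la'_i(u)=\ga(u)\,\psi(u-\ve),\qquad \la'_{i+1}(u)=\ga(u)\,\vp(u-\ve),
\]
and $\la'_j(u)=\la_j(u)$ for $j\ne i,i+1$.
\end{thm}

\begin{proof}
The series $t_{cd}(u)$ with $c,d\in\{i,i+1\}$ define an action of $\Y(\gl_{1|1})$, with the
parity sequence $\se_i\se_{i+1}$, on $L(\la(u))$. Let $K$ be the subspace of all
$\eta\in L(\la(u))$ such that
\begin{equation}\label{defk}
t_{ab}(u)\,\eta=\de_{ab}\,\la_a(u)\,\eta\qquad
\text{for all $a\leqslant b$ with $a<i$ or $b>i+1$}.
\end{equation}
It contains $\xi$. Take $a,b$ as in \eqref{defk} and $c,d\in\{i,i+1\}$. If $a<i$, then both
terms in the formula \eqref{defrel} for $[t_{ab}(u),t_{cd}(v)]$ end with $t_{ad}$, which
annihilates $K$. If $b>i+1$, then both terms in the formula for $[t_{cd}(v),t_{ab}(u)]$ end
with $t_{cb}$, which annihilates $K$. In either case the super-commutator vanishes on $K$,
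and so $K$ is stable under $\Y(\gl_{1|1})$.

The coefficients of $t_{i,i+1}(u)$ lower the degree in Lemma~\ref{lem:sing}. Hence any nonzero
$\Y(\gl_{1|1})$-submodule of $K$ contains a nonzero vector annihilated by $t_{i,i+1}(u)$.
By \eqref{defk} this vector is singular in $L(\la(u))$, so it is a multiple of $\xi$.
Therefore the cyclic span $\Y(\gl_{1|1})\,\xi\subset K$ is irreducible, with the highest
weight $(\la_i(u),\la_{i+1}(u))$. Proposition~\ref{prop:rankone} provides a nonzero vector
$\ze\in K$ with
\[
t_{i+1,i}(u)\,\ze=0,\qquad t_{i+1,i+1}(u)\,\ze=\la'_i(u)\,\ze,\qquad
t_{ii}(u)\,\ze=\la'_{i+1}(u)\,\ze.
\]
Together with \eqref{defk}, these relations say that after the re-labelling \eqref{relab},
$\ze$ is a highest vector of weight $\la'(u)$. The module is irreducible, so it is
isomorphic to $L(\la'(u))$.
\end{proof}

The theorem applies whenever $\la_i(u)/\la_{i+1}(u)$ is a rational function. The case
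$\ga(u)=u^{-k}$, with $k=\deg\vp(u)$, is \cite[Cor.~4.6]{m}.

Finally, let $\Y_p(\gl^{\se}_{m|n})$ be the {\em Yangian of level $p$}, the quotient of
$\Y(\gl^{\se}_{m|n})$ by the relations $t_{ab}^{(r)}=0$ for all $r>p$. Its highest weights
are written as tuples $\La(u)$ of monic polynomials
\[
\La_j(u)=u^p\la_j(u)=(u+\la_j^{(1)})\dots(u+\la_j^{(p)}),\qquad j=1,\dots,m+n.
\]
Number the parameters so that, for some $k\in\{0,\dots,p\}$, we have
$\la_i^{(r)}=\la_{i+1}^{(r)}$ for $r>k$ and $\la_i^{(r)}\ne\la_{i+1}^{(s)}$ for
$r,s\leqslant k$. Put
\begin{align*}
\La^{\pm}_i(u)&=\prod_{r=1}^{k}(u+\la_{i+1}^{(r)}\pm1)\prod_{r=k+1}^{p}(u+\la_{i+1}^{(r)}),\\
\La^{\pm}_{i+1}(u)&=\prod_{r=1}^{k}(u+\la_{i}^{(r)}\pm1)\prod_{r=k+1}^{p}(u+\la_{i}^{(r)}),
\end{align*}
and $\La^{\pm}_j(u)=\La_j(u)$ for $j\ne i,i+1$.

\begin{cor}\label{cor:level}
The irreducible $\Y_p(\gl_{m|n})$-module with the highest weight $\La(u)$ associated with
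$\se$ is isomorphic to the irreducible module associated with $\se'$ whose highest weight is
\begin{enumerate}
\item $\La^-(u)$, if $\se_i\se_{i+1}=01$;
\item $\La^+(u)$, if $\se_i\se_{i+1}=10$.
\end{enumerate}
\end{cor}

\begin{proof}
The re-labelling \eqref{relab} descends to the quotients of level $p$. Regard the module as a
representation of $\Y(\gl^{\se}_{m|n})$ and apply Theorem~\ref{thm:odd} with
\[
\vp(u)=\prod_{r=1}^{k}(u+\la_i^{(r)}),\qquad
\psi(u)=\prod_{r=1}^{k}(u+\la_{i+1}^{(r)}),\qquad
\ga(u)=u^{-p}\prod_{r=k+1}^{p}(u+\la_i^{(r)}).\qedhere
\]
\end{proof}

\end{document}
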